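# On bounds in the polynomial Hales–Jewett theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each arity $t\ge2$ we bound the polynomial Hales–Jewett numbers, and their Graham–Rothschild version, in the Grzegorczyk class $\mathcal E^{2t+3}$. In arity 2 this lowers Shelah's classes $\mathcal E^8$ and $\mathcal E^9$ to $\mathcal E^7$, and to $\mathcal E^6$ for a fixed alphabet. We also refute a claim on which his bounds for general arity rest.

**Annotated Content**

0. Introduction
1. Basic definitions
2. Proof of the partition theorem with a bound
3. Higher dimension theorems
4. The main theorem

## 0: Introduction

For every $t\ge2$ we find a function $g(n,\ell,m,c)$ in $\mathcal E^{2t+3}$ with the following property. Let $\Lambda$ have $n$ letters, let $k\ge g(n,\ell,m,c)$, and let $V$ be the set of functions from $\{1,\dots,k\}^t$ to $\Lambda$. An $\ell$-subspace of $V$ is obtained by choosing disjoint non-empty sets $w_1,\dots,w_\ell$, prescribing the values outside $(w_1\cup\dots\cup w_\ell)^t$, and demanding constancy on each box $w_{i_1}\times\dots\times w_{i_t}$. Then for every $c$-colouring of the $\ell$-subspaces, some $m$-subspace has all its $\ell$-subspaces of one colour. The case $\ell=0$, $m=1$ is the polynomial Hales–Jewett theorem. For fixed $n$ the bound is in $\mathcal E^{2t+2}$.

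For $t=1$ these are the theorems of Hales and Jewett [HJ63] and of Graham and Rothschild [GR71], with the bounds of Shelah [Sh 329]. The polynomial theorem is due to Bergelson and Leibman [BL99]. Walters [Wa00] gave a combinatorial proof, and McCutcheon [Mc00] proved a multiparameter extension. The recent preprint [Sh E117] concerns arity 1 and is not used here.

The best bounds we know of in the literature are those of Shelah's main theorem [Sh 679, 4.10], which are stated uniformly in $t$. They compare with ours as follows.

| | lines | colouring subspaces |
|---|---|---|
| stated in [Sh 679] | $\mathcal E^8$ | $\mathcal E^9$ |
| here, $t=2$ | $\mathcal E^7$ | $\mathcal E^7$ |
| here, $t=2$, fixed alphabet | $\mathcal E^6$ | $\mathcal E^6$ |
| here, $t=3$ | $\mathcal E^9$ | $\mathcal E^9$ |
| here, $t=3$, fixed alphabet | $\mathcal E^8$ | $\mathcal E^8$ |

The method of Section 2 is that of [Sh 679, §2], where the outcome is described as a bound obtained by triple induction. For lines, our classes can be extracted from that argument, although they are not stated there. To colour subspaces, [Sh 679, 3.5] then iterates the theorem for lines, which costs one more class. The new step here removes that cost in every arity. We run the induction once, inside a larger alphabet, and this reduces a colouring of polynomial subspaces to a colouring of ordinary ones (3.2).

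We fall short of the statement one would most like, a single class that serves all $t$. For $t\ge4$ our bounds are weaker than those stated in [Sh 679]. However, the proof given there uses Claim 4.7(1) of that paper, and in 4.2 we show that this claim is false. So that proof does not establish a primitive recursive bound uniform in $t$. We neither prove nor disprove that such a bound exists. All references to [Sh 679] are to the arXiv text of March 2000. We have not compared it with the journal version.

**0.1 Notation.** We write $[k]=\{1,\dots,k\}$. The letters $I,J,K,O$ denote finite sets, and $\Lambda$ is an alphabet with $n\ge2$ letters. A $c$-colouring is a function taking at most $c$ values. The $j$-th iterate of $h$ is $h^{(j)}$.

**0.2 DEFINITION.** $\mathcal E^r$ is the $r$-th Grzegorczyk class, so $\mathcal E^3$ consists of the elementary functions and $\mathcal E^4$ contains the tower function. We say that a function *is in* $\mathcal E^r$ if it is bounded by a member of $\mathcal E^r$.

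We use these standard facts for $r\ge3$ (see [Ro84]).

(a) $\mathcal E^r$ is closed under composition.

(b) Every member of $\mathcal E^r$ is bounded by a member which is increasing in each variable.

(c) If $h(x)$ belongs to $\mathcal E^r$, possibly with parameters, then $h^{(j)}(x)$ belongs to $\mathcal E^{r+1}$ as a function of $j$, $x$ and the parameters.

**0.3 Fact** ([Sh 329]; see also [DK16, Ch. 2]).

(1) Let $\mathrm{HJ}(n,c)$ be the least $k$ such that every $c$-colouring of $\Lambda^k$ has a monochromatic combinatorial line. Then HJ is in $\mathcal E^5$.

(2) For $0\le\ell\le m$, let $\mathrm{GR}(n,\ell,m,c)$ be the least $k$ such that, for every $c$-colouring of the $\ell$-parameter subsets of $\Lambda^k$, some $m$-parameter subset has all its $\ell$-parameter subsets of one colour. Then GR is in $\mathcal E^6$.

## Section 1: Basic definitions

Fix an arity $t\ge1$.

**1.1 DEFINITION.** (1) A *cell* of $I$ is a member of $I^t$. It *meets* a point if that point is one of its entries, and it meets a set if it meets some point of the set. The *loop* at $a$ is the cell $(a,\dots,a)$.

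(2) For an alphabet $\Gamma$, $\mathrm{Space}_\Gamma(I)$ is the set of functions from $I^t$ to $\Gamma$.

**1.2 DEFINITION.** (1) An *embedding* of $K$ into $I$ is a pair $e=(\pi_e,\rho_e)$ such that

(a) $\pi_e$ maps a subset $\mathrm{supp}(e)$ of $I$ onto $K$;

(b) $\rho_e$, the *background*, maps $I^t\setminus\mathrm{supp}(e)^t$ into $\Lambda$.

We apply $\pi_e$ to cells entry by entry.

(2) For any $\Gamma\supseteq\Lambda$, the embedding $e$ induces $\hat e:\mathrm{Space}_\Gamma(K)\to\mathrm{Space}_\Gamma(I)$ by
$$\hat e(\eta)(\bar a)=\begin{cases}\eta(\pi_e\bar a)&\text{if }\bar a\in\mathrm{supp}(e)^t,\\ \rho_e(\bar a)&\text{otherwise.}\end{cases}$$
Note that the background stays in $\Lambda$ even when $\Gamma$ is larger.

(3) If $f$ embeds $K'$ into $K$, then $e\circ f$ is the embedding of $K'$ into $I$ with map $\pi_f\circ\pi_e$. Its background is $\rho_e(\bar a)$ outside $\mathrm{supp}(e)^t$, and $\rho_f(\pi_e\bar a)$ on its remaining background cells. It induces the map $\hat e\circ\hat f$.

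(4) If $|K|=\ell$, the image of $\mathrm{Space}_\Lambda(K)$ under $\hat e$ is an *$\ell$-subspace*, denoted by $S_e$. A 0-subspace is a single member of the space, and a 1-subspace is a *line*.

**1.3 Fact.** The subspace $S_e$ determines $e$ up to renaming the members of $K$. The subspaces contained in $S_e$ are exactly those of the form $S_{e\circ f}$.

Proof: Since $n\ge2$, a point belongs to $\mathrm{supp}(e)$ iff the value at its loop varies on $S_e$. Two such points lie in one fibre of $\pi_e$ iff the values at their loops agree throughout $S_e$. The background is read from any member of $S_e$.

Now suppose $S_{e'}\subseteq S_e$. By the above, $\mathrm{supp}(e')$ is a union of fibres of $\pi_e$, and $\pi_{e'}$ is constant on each of them. The background of $e'$ agrees with $\rho_e$ outside $\mathrm{supp}(e)^t$, and inside it depends only on $\pi_e\bar a$. Hence $e'=e\circ f$ for some $f$. The converse is clear. $\square_{1.3}$

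**1.4 DEFINITION.** (1) For $0\le\ell\le m$ and $m\ge1$, let $g_t(n,\ell,m,c)$ be the least $k$ with this property: for every $c$-colouring of the $\ell$-subspaces of $\mathrm{Space}_\Lambda([k])$, some $m$-subspace has all its $\ell$-subspaces of one colour. Every larger $k$ then has the property too.

(2) Let $f_t(n,c)=g_t(n,0,1,c)$.

In particular $f_1=\mathrm{HJ}$ and $g_1=\mathrm{GR}$.

In [Sh 679] the cells are the values $F(a_1,\dots,a_s)$ of finitely many symmetric function symbols $F$, each with its own alphabet $\Lambda_F$. The functions corresponding to $f_t$ and $g_t$ are called $f^1$ and $f^4$. Our setting covers that one.

**1.5 Observation.** Assume that every symbol has arity at most $t$ and that $n=\prod_F|\Lambda_F|\ge2$. Then
$$f^1(\bar\Lambda,c)\le f_t(n,c),\qquad f^4(\bar\Lambda,m,\ell,c)\le g_t(n,\ell,m,c).$$

Proof: Take $\Lambda=\prod_F\Lambda_F$. To an embedding $e$ into $[k]$ attach the embedding $e^\flat$, in the sense of [Sh 679], with the same map $\pi_e$. Its background value at $F(a_1,\dots,a_s)$, where $a_1\le\dots\le a_s$, is the $F$-component of $\rho_e(a_1,\dots,a_s,a_s,\dots,a_s)$. Colour $S_e$ by the colour of the subspace given by $e^\flat$, and choose $e$ of dimension $m$ homogeneous for this colouring.

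As in 1.3, every $\ell$-subspace inside the subspace given by $e^\flat$ comes from a composition $e^\flat\circ f'$. Choose $f$ with the same map as $f'$, such that the $F$-component of $\rho_f(b_1,\dots,b_t)$ equals the background value of $f'$ at $F(b_1,\dots,b_s)$ whenever the latter is defined. Then $(e\circ f)^\flat=e^\flat\circ f'$. So all these $\ell$-subspaces have one colour. The first inequality is the case $\ell=0$, $m=1$. $\square_{1.5}$

The version in the introduction of [Sh 679] uses sets with at most $t$ members as cells and demands a support of size at least $t$. For it the dimension $t\cdot f_t(n^t,c)$ suffices. Split the points into groups of size $t$, and read the value at an $s$-element set from the $s$-th component of the letter at the padded tuple of its group indices.

## Section 2: Proof of the partition theorem with a bound

In this section $t\ge2$, and we assume that $f_{t-1}$ is everywhere finite. We fix $c$ and an alphabet $\Gamma\supseteq\Lambda$ with $q$ letters, and put
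$$r(x)=f_{t-1}\big(n^{x^t},\,c^{\,q^{x^t}}\big),\qquad h(x)=x-1+r(x),\qquad H(x)=h^{(x)}(x).$$

The next notion is the invariance of [Sh 679, 2.1(3)], made relative to the subalphabet $\Lambda$.

**2.1 DEFINITION.** Let $i\in K$ and $\alpha\in\Lambda$. A colouring $d$ of $\mathrm{Space}_\Gamma(K)$ is *$(i,\alpha)$-blind* if $d(\eta)=d(\nu)$ whenever

(a) $\eta$ and $\nu$ agree on all cells not meeting $i$;

(b) both take values in $\Lambda$ on all cells meeting $i$;

(c) both take the value $\alpha$ on the loop at $i$.

**2.2 Claim.** Assume that $e$ embeds $K$ into $I$, that $i\in K$, and that the colouring $d$ of $\mathrm{Space}_\Gamma(I)$ is $(a,\alpha)$-blind for every $a\in\pi_e^{-1}(i)$. **Then** $d\circ\hat e$ is $(i,\alpha)$-blind.

Proof: Let $w=\pi_e^{-1}(i)$, and let $\eta,\nu$ satisfy (a)–(c) of 2.1. A cell meeting $w$ is either a background cell or is sent by $\pi_e$ to a cell meeting $i$. So $\hat e(\eta)$ and $\hat e(\nu)$ take values in $\Lambda$ on all cells meeting $w$. They both take the value $\alpha$ on the loop at each point of $w$, and they agree on the cells not meeting $w$.

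Pass from $\hat e(\eta)$ to $\hat e(\nu)$ by changing one cell at a time. The properties just listed hold at every stage. Each changed cell meets some $a\in w$, so $(a,\alpha)$-blindness shows that the colour does not change. $\square_{2.2}$

**2.3 MAIN Claim.** Assume

(a) $i\in K$ and $O=K\setminus\{i\}$;

(b) $J$ is disjoint from $K$, $|J|=r(|K|)$, and $I=O\cup J$;

(c) $\alpha\in\Lambda$, and $d$ is a $c$-colouring of $\mathrm{Space}_\Gamma(I)$.

**Then** there is an embedding $e$ of $K$ into $I$ such that $\pi_e^{-1}(j)=\{j\}$ for every $j\in O$, and $d\circ\hat e$ is $(i,\alpha)$-blind.

Proof: Let $\sigma:I\to K$ be the identity on $O$ and send all of $J$ to $i$. Call a cell of $I$ *mixed* if it meets both $J$ and $O$. If $\bar a$ is mixed, list its entries from $J$ in order as $b_1,\dots,b_s$. Then $1\le s\le t-1$, and we put
$$\bar a^*=(b_1,\dots,b_s,b_s,\dots,b_s)\in J^{t-1}.$$

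Regard $\Sigma=\mathrm{Space}_\Lambda(K)$ as an alphabet. It has $n^{|K|^t}$ letters. For $\xi:J^{t-1}\to\Sigma$ and $\zeta\in\mathrm{Space}_\Gamma(O)$, define $\xi*\zeta\in\mathrm{Space}_\Gamma(I)$ by
$$(\xi*\zeta)(\bar a)=\begin{cases}\zeta(\bar a)&\text{if }\bar a\in O^t,\\ \alpha&\text{if }\bar a\in J^t,\\ \xi(\bar a^*)(\sigma\bar a)&\text{if }\bar a\text{ is mixed.}\end{cases}$$

Colour $\xi$ by the function $\zeta\mapsto d(\xi*\zeta)$. This uses at most $c^{\,q^{|K|^t}}$ colours. By the choice of $|J|$ there is a monochromatic line $\{\xi_p:p\in\Sigma\}$ of arity $t-1$, with a non-empty support $w\subseteq J$. Thus $\xi_p$ equals $p$ on $w^{t-1}$ and does not depend on $p$ elsewhere, and

$(*)_1$ for every $\zeta$, the colour $d(\xi_p*\zeta)$ does not depend on $p$.

Let $\pi_e$ be the restriction of $\sigma$ to $O\cup w$. A cell $\bar a$ outside $(O\cup w)^t$ has an entry in $J\setminus w$. So either $\bar a\in J^t$, or $\bar a$ is mixed and $\bar a^*\notin w^{t-1}$. In both cases $(\xi_p*\zeta)(\bar a)$ is a letter of $\Lambda$ which depends on neither $p$ nor $\zeta$. Let $\rho_e(\bar a)$ be this letter. We have

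$(*)_2$ if $\eta\in\mathrm{Space}_\Gamma(K)$ takes values in $\Lambda$ on the cells meeting $i$, and the value $\alpha$ on the loop at $i$, then $\hat e(\eta)=\xi_p*(\eta\restriction O^t)$ for some $p\in\Sigma$.

[Why? Choose $p\in\Sigma$ agreeing with $\eta$ on the cells meeting $i$. The two sides agree on background cells by the choice of $\rho_e$, and clearly they agree on $O^t$. On $w^t$ both equal $\alpha$. On a mixed cell $\bar a\in(O\cup w)^t$ we have $\bar a^*\in w^{t-1}$, so the right side is $p(\sigma\bar a)=\eta(\pi_e\bar a)$.]

By $(*)_1$ and $(*)_2$, for such $\eta$ the colour $d(\hat e(\eta))$ depends only on $\eta\restriction O^t$. This is $(i,\alpha)$-blindness. $\square_{2.3}$

**2.4 Claim.** Assume $m\ge1$, $|I|=H(m)$ and $\alpha\in\Lambda$. **Then** for every $c$-colouring $d$ of $\mathrm{Space}_\Gamma(I)$ there is an embedding $e$ of $[m]$ into $I$ such that $d\circ\hat e$ is $(i,\alpha)$-blind for all $i\in[m]$.

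Proof: Let $K_0=[m]$. For $j=1,\dots,m$, obtain $K_j$ from $K_{j-1}$ by replacing the point $j$ with $r(|K_{j-1}|)$ new points. Then $|K_j|=h(|K_{j-1}|)$, so we may identify $K_m$ with $I$.

Put $d_m=d$. For $j=m,\dots,1$, apply 2.3 to $d_j$. This gives an embedding $e_j$ of $K_{j-1}$ into $K_j$ such that $d_{j-1}=d_j\circ\hat e_j$ is $(j,\alpha)$-blind. For $j<i\le m$ the fibre of $i$ under $e_j$ is $\{i\}$. So by 2.2 the $(i,\alpha)$-blindness already obtained passes from $d_j$ to $d_{j-1}$. Now take $e=e_m\circ\dots\circ e_1$. $\square_{2.4}$

**2.5 Theorem.** Assume $m\ge1$ and $|I|=H^{(n)}(m)$. **Then** for every $c$-colouring $d$ of $\mathrm{Space}_\Gamma(I)$ there is an embedding $e$ of $[m]$ into $I$ such that $d\circ\hat e$ is $(i,\alpha)$-blind for all $i\in[m]$ and all $\alpha\in\Lambda$.

Proof: Apply 2.4 once for each letter of $\Lambda$, passing through the dimensions $H^{(n)}(m),H^{(n-1)}(m),\dots,m$. Each application gives blindness at all points for one more letter. By 2.2 this survives the later applications. $\square_{2.5}$

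The number of applications of 2.4 is $|\Lambda|$, however large $\Gamma$ is. The next section makes use of this.

## Section 3: Higher dimension theorems

Fix $\ell\ge0$. We apply Section 2 to the disjoint union $\Gamma=\Lambda\cup[\ell]^t$, so now $q=n+\ell^t$.

**3.1 DEFINITION.** (1) Let $\iota\in\mathrm{Space}_\Gamma([\ell])$ be given by $\iota(\bar b)=\bar b$. The *code* of an embedding $f$ of $[\ell]$ into $I$ is $\mathrm{cd}(f)=\hat f(\iota)$. It determines $f$, and by 1.2(3),
$$\mathrm{cd}(e\circ f)=\hat e(\mathrm{cd}(f)).$$

(2) The *diagonal* $\mathrm{dg}(f)$ of any embedding $f$ is the embedding of arity 1 with map $\pi_f$ and background $a\mapsto\rho_f(a,\dots,a)$. From the definitions,
$$\mathrm{dg}(e\circ f)=\mathrm{dg}(e)\circ\mathrm{dg}(f).$$

**3.2 Theorem.** Assume $m\ge\max\{\ell,1\}$ and $|I|=H^{(n)}(m)$, and let $d$ be a $c$-colouring of the $\ell$-subspaces of $\mathrm{Space}_\Lambda(I)$. **Then** there is an embedding $e$ of $[m]$ into $I$ such that, for embeddings $f$ of $[\ell]$ into $[m]$, the colour $d(S_{e\circ f})$ depends only on $\mathrm{dg}(f)$.

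Proof: Define a $c$-colouring $d^*$ of $\mathrm{Space}_\Gamma(I)$ by $d^*(\mathrm{cd}(f))=d(S_f)$, giving all functions that are not codes one fixed colour. Let $e$ be given by 2.5 for $d^*$, and put $d'=d^*\circ\hat e$. By 3.1(1),
$$d(S_{e\circ f})=d'(\mathrm{cd}(f)).$$

Suppose $\mathrm{dg}(f)=\mathrm{dg}(f')$, and let $A=[m]\setminus\mathrm{supp}(f)$. The two codes agree on all loops and on all cells not meeting $A$. On the cells meeting $A$, both take values in $\Lambda$.

Pass from one code to the other by changing one cell at a time. Each changed cell meets some $a\in A$. At every stage all cells meeting $a$ have values in $\Lambda$, and the loop at $a$ has the value $\alpha=\rho_f(a,\dots,a)$. Since $d'$ is $(a,\alpha)$-blind, the colour never changes. $\square_{3.2}$

**3.3 Conclusion.** For $t\ge2$, with $H$ as in Section 2 and $q=n+\ell^t$,
$$g_t(n,\ell,m,c)\le H^{(n)}\big(\mathrm{GR}(n,\ell,m,c)\big).$$

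Proof: Let $m'=\mathrm{GR}(n,\ell,m,c)$, and let $d$ be a colouring in dimension $H^{(n)}(m')$. Take $e$ from 3.2, applied with $m'$.

Colour the $\ell$-parameter subset $S_{\mathrm{dg}(f)}$ of $\Lambda^{m'}$ by $d(S_{e\circ f})$. Every $\ell$-parameter subset has this form. The colour is well defined by 3.2 and 1.3, since renaming the members of $[\ell]$ does not change $S_{e\circ f}$.

By the choice of $m'$, there is an embedding $u$ of arity 1 of $[m]$ into $[m']$ such that all $\ell$-parameter subsets of $S_u$ have one colour. Choose any embedding $e'$ of arity $t$ with $\mathrm{dg}(e')=u$.

By 1.3, every $\ell$-subspace of $S_{e\circ e'}$ has the form $S_{e\circ e'\circ f}$. Its colour is that of $S_{\mathrm{dg}(e'\circ f)}=S_{u\circ\mathrm{dg}(f)}$, which is contained in $S_u$. So $S_{e\circ e'}$ is the required $m$-subspace. $\square_{3.3}$

## Section 4: The main theorem

**4.1 Theorem.** Fix $t\ge2$.

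(1) The function $g_t(n,\ell,m,c)$ is everywhere finite and is in $\mathcal E^{2t+3}$. In particular, so is $f_t$.

(2) For each fixed $n$, the function $g_t(n,\ell,m,c)$ is in $\mathcal E^{2t+2}$.

(3) Restricted to vocabularies of arity at most $t$, the functions $f^1$ and $f^4$ of [Sh 679] are in $\mathcal E^{2t+3}$. For a fixed alphabet sequence they are in $\mathcal E^{2t+2}$.

Proof: We use induction on $t$. We know that $f_{t-1}$ is in $\mathcal E^{2t+1}$, by 0.3(1) if $t=2$ and by the induction hypothesis otherwise.

Regard $n,\ell,c$ as parameters. By 0.2(a),(b), the function $h$ has an increasing majorant $\tilde h\in\mathcal E^{2t+1}$. So $H(x)\le\tilde h^{(x)}(x)$, and by 0.2(c), $H$ has an increasing majorant $\tilde H\in\mathcal E^{2t+2}$. By 0.3(2), GR has a majorant $G\in\mathcal E^6\subseteq\mathcal E^{2t+2}$. Now 3.3 gives
$$g_t(n,\ell,m,c)\le\tilde H^{(n)}\big(G(n,\ell,m,c)\big).$$

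The right side is in $\mathcal E^{2t+3}$ by 0.2(c), which proves (1). For fixed $n$ it is a fixed composition of members of $\mathcal E^{2t+2}$, which proves (2). Part (3) follows by 1.5, the case in which all alphabets are singletons being trivial. $\square_{4.1}$

It remains to explain why we do not take a uniform bound from [Sh 679]. We use the terminology of that paper.

A *type* assigns a letter to each function symbol, and $\mathrm{pt}_L(p)$ is the point of type $p$ on the line $L$. For a set $\mathbb P$ of pairs of types, $f^7(\mathbb P,m,c)$ is the least dimension in which every $c$-colouring has an $m$-subspace with the following property: on each of its lines $L$, the points $\mathrm{pt}_L(p)$ and $\mathrm{pt}_L(p')$ have the same colour for all $(p,p')\in\mathbb P$.

Let $\mathbb P^+$ be obtained from $\mathbb P$ by adding, for one type $p^*$, all pairs $(p^*,p')$ such that $p'$ agrees with $p^*$ on the non-unary symbols. Claim 4.7(1) of [Sh 679] asserts that
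$$f^7(\mathbb P^+,m,c)\le \mathrm{HJ}\big(n_1,f^7(\mathbb P,m,c),c\big).\tag{$\dagger$}$$
Here $n_1$ is the product of the sizes of the unary alphabets, and $\mathrm{HJ}(n_1,x,c)$ is the Hales–Jewett number for $x$-dimensional subspaces. This inequality, with $m=1$, is the source of the bounds in 4.7(2), 4.9 and 4.10 there.

**4.2 Claim.** The inequality $(\dagger)$ is false in general, even for $m=1$ and $c=2$.

Proof: Take the vocabulary consisting of id and one symbol $F$ of arity $t\ge2$, both with alphabet $\{0,1\}$. Write a type as $(\alpha,\beta)$, where $\alpha$ is its value at $F$ and $\beta$ its value at id.

Start from $f^7(\emptyset,1,2)=1$ and apply $(\dagger)$ twice, with $p^*=(0,0)$ and then $p^*=(1,0)$. This gives a bound on $f^7(\mathbb P,1,2)$ which does not depend on $t$, for a set $\mathbb P$ containing the pairs
$$\big((0,0),(0,1)\big)\quad\text{and}\quad\big((1,0),(1,1)\big).$$
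We show that in fact $f^7(\mathbb P,1,2)>t$.

Let $k\le t$. For a non-empty set $u=\{a_1<\dots<a_s\}\subseteq[k]$, put $b_u=F(a_1,\dots,a_s,a_s,\dots,a_s)$. Define a 2-colouring by
$$d(\eta)=\sum_{\emptyset\ne u\subseteq[k]}\eta(b_u)\,\eta(\min u)\pmod 2.$$

Let $L$ be any line, and let $w\ne\emptyset$ be the set of points in its support. For $\alpha=0,1$ put
$$\Delta_\alpha=d(\mathrm{pt}_L(\alpha,1))-d(\mathrm{pt}_L(\alpha,0))=\sum_{u:\ \min u\in w}\mathrm{pt}_L(\alpha,0)(b_u)\pmod2.$$
The value at $b_u$ equals $\alpha$ if $u\subseteq w$, and does not depend on $\alpha$ otherwise. Hence
$$\Delta_1-\Delta_0=2^{|w|}-1=1\pmod 2.$$
So on every line at least one of the two pairs receives different colours. Thus $f^7(\mathbb P,1,2)>t$, which contradicts $(\dagger)$ for large $t$. $\square_{4.2}$

The faulty step is $(*)_1$ in the proof of [Sh 679, 4.7]. The subspace chosen there is homogeneous only on the points that follow $p^*$ on *all* its non-unary cells. A line in that subspace may carry other letters on the non-unary cells outside its own support.

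**4.3 Discussion.** Claim 4.2 refutes a step in the proof of [Sh 679, 4.10], not the statement of that theorem. The following questions remain.

(1) Is $f_t(n,c)$ primitive recursive as a function of all three variables? Our proof loses two classes per arity. One is lost in 2.4, where the alphabet passed to arity $t-1$ grows from one point to the next. The other is lost in 2.5, where the letters are treated one at a time.

(2) Is $f_2$ in $\mathcal E^5$, as the Hales–Jewett function is?

(3) Does the density version hold? This is asked in [Sh 679, 3.3(3)], and [RDT26] lists it as open already for $t=n=2$.
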